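\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{A Short Proof of the Dichotomy for\\ Reforming an Envy-Free Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the process in which agents, starting from an envy-free matching,
trade their items one at a time for better unassigned items without creating
envy. Ito et al.\ showed that the outcome does not depend on the order of the
exchanges, and proved a dichotomy for reaching it in the fewest steps. The
problem is NP-hard with preference lists of length at most four and at most
three agents per item, and it is solvable in polynomial time if lists have
length at most three or there are at most two agents per item. We give a short,
self-contained proof of this dichotomy. The case of two agents per item turns
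out to be a minimum-cost arborescence problem. Hardness follows from the
unrestricted vertex cover problem by replacing each vertex with a path of
agents.
\end{abstract}

\section{Introduction}

In the \emph{house allocation problem}, each agent ranks the items she finds
acceptable and receives one of them. A matching is \emph{envy-free} if nobody
would rather have someone else's item. Such a matching may leave desirable items
unused. Ito, Iwamasa, Kakimura, Kamiyama, Kobayashi, Nozaki, Okamoto, and
Ozeki~\cite{Ito} proposed to improve it by letting one agent at a time switch to
a better unassigned item, provided that no envy results. They showed that this
process always stops at the same matching, the \emph{reformist envy-free
matching} (Theorem~\ref{thm:unique} below). The number of steps does depend on
the choices made, and the \emph{shortest reformist sequence problem} asks us to
minimize it.

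The main result of~\cite{Ito} determines where this problem becomes hard. Its
decision version is NP-complete when every agent accepts at most four items and
every item is accepted by at most three agents (Theorem~\ref{thm:hard}). It is
solvable in polynomial time when every agent accepts at most three items
(Theorem~\ref{thm:three}), and also when every item is accepted by at most two
agents (Theorem~\ref{thm:two}). We reprove these statements in full. Our
Theorems~\ref{thm:unique}--\ref{thm:two} are Theorems~1, 3, 4, and~5 of the
arXiv version of~\cite{Ito}, to which all comparisons refer. We do not treat the
further results there on approximation and parameterized complexity.

The largest simplification is for two agents per item. The original proof
generalizes the problem by introducing groups of agents, target sets, and a
modified notion of envy. It then recurses on the generalized problem, rewriting
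optimal sequences in both directions at each level. We instead write down one
directed graph with arc costs $0$ and $1$, and observe that its cheapest
spanning arborescences give the shortest reformist sequences.

For hardness, the original reduction starts from vertex cover in cubic graphs.
It uses gadgets of eight agents per vertex and four per edge, and determines how
an optimal sequence behaves in each. Our reduction starts from an arbitrary
graph and generates the preference lists by one rule. Its lower bound uses only
the fact that, in a cycle of agents blocking one another, someone has to move
twice. For lists of length three, we simply delete the unnecessary steps from an
arbitrary reformist sequence. Neither algorithm needs the preprocessing
of~\cite{Ito}. The only result that we use without proof is the NP-completeness
of vertex cover~\cite{K72}.

\paragraph{Related Work}

The closest work is~\cite{Ito}, and we know of no other proof of the dichotomy.
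Our proof of uniqueness is the argument given there, recast as an induction. We
also borrow from that paper the device of giving each agent a private initial
item and a top item, and giving some agents a private intermediate item.

The directed graph in our hardness proof comes from Karp's reduction of vertex
cover to feedback vertex set~\cite{K72}, with vertices stretched into paths to
lower the degrees. The connection between feedback vertex sets and objects that
must move twice is familiar in rearrangement problems (see, e.g.,~\cite{HSKBY18}).

Minimum-cost arborescences can be found by the algorithm of Chu and
Liu~\cite{CL65} and Edmonds~\cite{E67}. We include its standard combinatorial
proof (cf.~\cite{K71}). In hindsight, the merging of strongly connected
components in~\cite{Ito} plays the role of the contraction step of this
algorithm, although arborescences are not mentioned there.

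\section{Preliminaries}

Let $N$ be a set of $n$ \emph{agents} and $M$ a set of $m$ \emph{items}. Agent
$i$ \emph{accepts} the items of a set $M_i\subseteq M$ and ranks them by a
strict total order $\succ_i$, which we write as a list from best to worst. The
notation $y\succ_i x$ presupposes $x,y\in M_i$, and $\succeq_i$ allows equality.
A \emph{matching} is an injection $\nu\colon N\to M$ with $\nu(i)\in M_i$ for
all $i$. Agent $i$ \emph{envies} agent $j$ if $\nu(j)\succ_i\nu(i)$, and $\nu$
is \emph{envy-free} if no agent envies another. A matching $\nu'$
\emph{dominates} $\nu$ if $\nu'(i)\succeq_i\nu(i)$ for all $i$.

An \emph{exchange} $\nu\leadsto\nu'$ is a step between two envy-free matchings
in which one agent $i$ \emph{takes} an item $\nu'(i)\succ_i\nu(i)$ and the
others keep their items. An instance includes an initial envy-free matching
$\mu$. A sequence $\mu=\mu_0\leadsto\mu_1\leadsto\dots\leadsto\mu_\ell$ is a
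\emph{reformist sequence} of \emph{length} $\ell$ if no exchange is possible
from $\mu_\ell$. In that case $\mu_\ell$ is a \emph{reformist envy-free
matching} with respect to $\mu$. The decision version of the shortest reformist
sequence problem asks whether some reformist sequence has length at most a given
integer.

We say that an item $x\in M_i$ is \emph{open to $i$} under $\nu$ if
\[
  \nu(j)\succ_j x \quad\text{for every agent $j\neq i$ who accepts $x$.}
\]

\begin{lemma}\label{lem:open}
Let $\nu$ be an envy-free matching and let $x\succ_i\nu(i)$. Then $i$ can take
$x$ if and only if $x$ is open to $i$ under $\nu$. In that case $x$ is also open
to $i$ under every matching that dominates $\nu$.
\end{lemma}
\begin{proof}
If $x$ is not open to $i$, then some other agent either holds $x$ or would envy
its holder. If $x$ is open to $i$, then $x$ is unassigned and nobody envies $i$
after she takes it. No other envy arises, since $i$ improves and the others keep
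their items. The last assertion is immediate from the definition.
\end{proof}

\paragraph{Example}
The following instance is taken from~\cite{Ito}, with the items renamed. Let
$\succ_1\colon a,c,b,d$ and $\succ_2\colon b,a,e$, with $\mu(1)=d$ and
$\mu(2)=e$. At first the only possible exchange is that agent $1$ takes $c$.
This opens $b$ to agent $2$. Once she takes it, $a$ is open to agent $1$, and a
third exchange ends the process.

\section{Uniqueness}

Each agent can improve fewer than $m$ times. Hence every sequence of exchanges
has length at most $nm$, and making arbitrary exchanges for as long as possible
produces a reformist sequence in polynomial time.

\begin{theorem}\label{thm:unique}
There is exactly one reformist envy-free matching with respect to $\mu$. It
dominates every matching that can be reached from $\mu$ by exchanges.
\end{theorem}
\begin{proof}
Let $\sigma$ be a reformist envy-free matching, and let
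$\mu=\mu_0\leadsto\mu_1\leadsto\cdots$ be any sequence of exchanges. Clearly
$\sigma$ dominates $\mu_0$. Suppose that $\sigma$ dominates $\mu_t$ and that $i$
takes $x$ in the next step. By Lemma~\ref{lem:open}, $x$ is open to $i$ under
$\sigma$. As $\sigma$ admits no exchange, $\sigma(i)\succeq_i x$, so $\sigma$
dominates $\mu_{t+1}$. This proves the second statement. In particular, two
reformist envy-free matchings dominate each other and are equal.
\end{proof}

From now on $\sigma$ denotes this matching. The reformist sequences are exactly
the sequences of exchanges from $\mu$ to $\sigma$.

One may also require, as in the introduction of~\cite{Ito}, that a moving agent
take the best item open to her. This does not change the problem. Given a
reformist sequence $\mu_0,\dots,\mu_\ell$, call the same agents in the same
order under the stricter rule, skipping any who cannot improve. By
Lemma~\ref{lem:open} and induction, the matching after $t$ calls dominates
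$\mu_t$, so we reach $\sigma$ in at most $\ell$ exchanges.

\section{Shortest Reformist Sequence: Hardness}

\begin{theorem}\label{thm:hard}
Deciding whether there is a reformist sequence of at most a given length is
{\rm NP}-complete, even if every agent accepts at most four items and every item
is accepted by at most three agents.
\end{theorem}
\begin{proof}
A reformist sequence is a certificate of polynomial size, so the problem is in
NP\@. We reduce from the NP-complete vertex cover problem~\cite{K72}: given a
graph $G=(V,E)$ and an integer $k$, decide whether some set of at most $k$
vertices meets every edge.

The agents are the vertices of the following directed graph. For each $v\in V$,
form a directed path $P_v$ that consists of an \emph{entry} $e_v^-$ for each
edge $e$ at $v$, followed by a \emph{center} $c_v$, followed by an \emph{exit}
$e_v^+$ for each edge $e$ at $v$. For each edge $e=\{u,v\}$, add the two
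\emph{cross arcs} $e_u^+\to e_v^-$ and $e_v^+\to e_u^-$. All in-degrees and
out-degrees are at most two, and a center has out-degree at most one.

There are two items $r_i,s_i$ for each agent $i$, and a third item $t_i$ if $i$
is a center. An agent $i$ with out-neighbors $j_1,\dots,j_d$ has the list
\[
  \succ_i\colon\ r_i,\ [t_i],\ r_{j_1},\dots,r_{j_d},\ s_i,
\]
where $t_i$ is present only for centers. Every list has at most four items. The
item $r_j$ is accepted by $j$ and her at most two in-neighbors, and every other
item by a single agent. In particular, the initial matching $\mu(i):=s_i$ is
envy-free.

Say that $j$ \emph{finishes} when she takes $r_j$. By Lemma~\ref{lem:open}, she
can finish once each in-neighbor $i$ holds $r_i$ or $t_i$, and she cannot finish
while some in-neighbor $i$ holds $s_i$.

\begin{claim}\label{clm:cover}
A vertex cover $S$ of $G$ gives a reformist sequence of length $n+|S|$ in which
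every agent finishes.
\end{claim}
\begin{proof}
First let each center $i=c_v$ with $v\in S$ take $t_i$. Then let the agents
finish in three rounds, going along each path in its direction:
\begin{enumerate}
\item the exits of $P_v$, for all $v\in S$;
\item all agents of $P_v$, for all $v\notin S$;
\item the entries and the center of $P_v$, for all $v\in S$.
\end{enumerate}
When an agent's turn comes, her predecessor $i$ on the path, if any, holds $r_i$
or $t_i$. It remains to check that the tail of each cross arc $e_u^+\to e_v^-$
finishes before its head. If $v\in S$, the head is in round~3 and the tail is in
round~1 or~2. If $v\notin S$, then $u\in S$, so the head is in round~2 and the
tail is in round~1. In the end every agent has her top item, and no exchange is
left.
\end{proof}

Taking $S=V$ shows that $\sigma(i)=r_i$ for all $i$. Thus every agent finishes
in every reformist sequence.

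\begin{claim}\label{clm:sequence}
A reformist sequence of length at most $n+k$ gives a vertex cover of $G$ of size
at most $k$.
\end{claim}
\begin{proof}
Let $S$ be the set of vertices $v$ such that some agent of $P_v$ moves more than
once. Every agent moves at least once, so $|S|\le k$. An edge $e=\{u,v\}$ gives
a directed cycle
\[
  e_u^-\to\dots\to e_u^+\to e_v^-\to\dots\to e_v^+\to e_u^-
\]
on agents of $P_u$ and $P_v$. Consider the first agent of this cycle to finish.
At that moment her predecessor $i$ on the cycle has left $s_i$ but has not yet
finished. Hence $i$ moves more than once, and $S$ contains $u$ or $v$.
\end{proof}

The construction takes polynomial time, so Claims~\ref{clm:cover}
and~\ref{clm:sequence} prove the theorem.
\end{proof}

\section{Shortest Reformist Sequence: Algorithms}

\subsection{At most three items per agent}

\begin{theorem}\label{thm:three}
The shortest reformist sequence problem is solvable in polynomial time if every
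agent accepts at most three items.
\end{theorem}
\begin{proof}
Compute any reformist sequence and keep only the last exchange of each agent who
moves. Each agent $i$ with $\sigma(i)\neq\mu(i)$ now moves once, directly to
$\sigma(i)$, and no other agent moves. The result is therefore optimal, provided
that its steps are valid.

Consider a kept step in which $i$ takes $x$, and let $j\neq i$ accept $x$. At
this point of the original sequence, $j$ held an item $y\succ_j x$. If $y$ is
$\mu(j)$ or $\sigma(j)$, then she holds $y$ at this point of the new sequence
too, as Lemma~\ref{lem:open} requires. Otherwise her whole list is
$\sigma(j),y,\mu(j)$, which forces $x=\mu(j)$. This is impossible, because
$x\succ_i\mu(i)$ and $\mu$ is envy-free.
\end{proof}

\subsection{At most two agents per item}

Consider a directed graph with a root $\rho$, in which parallel arcs are
allowed. A set $F$ of arcs is \emph{spanning} if every vertex can be reached
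from $\rho$ along arcs of $F$. An inclusion-minimal spanning set is an
\emph{arborescence}. It has exactly one arc entering each vertex other than
$\rho$. We recall the following classical fact, together with its proof.

\begin{lemma}[Chu and Liu~\cite{CL65}, Edmonds~\cite{E67}]\label{lem:arb}
If the arcs have nonnegative integer costs and a spanning set exists, then a
cheapest spanning set can be found in polynomial time.
\end{lemma}
\begin{proof}
Discard loops and arcs entering $\rho$. For each vertex $v\neq\rho$, subtract
the least cost of an arc entering $v$ from the costs of all arcs entering $v$.
The costs stay nonnegative, and all arborescences become cheaper by the same
amount. So it suffices to find a cheapest spanning set for the new costs and
prune it to an arborescence.

Choose an arc of cost zero entering each $v\neq\rho$. If the chosen arcs contain
no directed cycle, they are spanning and we are done. Otherwise contract such a
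cycle $C$, solve the smaller instance recursively, and add the arcs of $C$. This
is optimal: a spanning set stays spanning under contraction, and adding $C$ to a
spanning set of the contracted graph gives a spanning set at no extra cost.
\end{proof}

If an item is accepted by at most two agents, then an agent who wants it waits
for at most one other agent. We record this dependence as an arc.

\begin{theorem}\label{thm:two}
The shortest reformist sequence problem is solvable in polynomial time if every
item is accepted by at most two agents.
\end{theorem}
\begin{proof}
Compute $\sigma$. Let $H$ be the directed graph whose vertices are a root $\rho$
and all pairs $(i,x)$ with $\sigma(i)\succeq_i x$. The pair $(i,x)$ stands for
the statement ``$i$ holds $x$ or a better item.'' The arcs among these vertices
are as follows.
\begin{description}
\item[Cost 0.] $\rho\to(i,\mu(i))$ for each agent $i$, and $(i,y)\to(i,x)$
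whenever $y\succ_i x$.
\item[Cost 1.] $\rho\to(i,x)$ whenever $i$ is the only agent who accepts $x$,
and $(j,y)\to(i,x)$ whenever $j\neq i$ and $y\succ_j x$.
\end{description}

\begin{claim}\label{clm:toset}
If there is a reformist sequence of length $\ell$, then $H$ has a spanning set
of cost at most $\ell$.
\end{claim}
\begin{proof}
Let the sequence be $\mu_0,\dots,\mu_\ell$. Every pair $(i,\mu_t(i))$ is a
vertex of $H$. Select all arcs of cost $0$, and one more arc for each exchange.
If $i$ takes $x$ in the step $\mu_t\leadsto\mu_{t+1}$, this arc is
$(j,\mu_t(j))\to(i,x)$ when another agent $j$ accepts $x$, and $\rho\to(i,x)$
otherwise. It exists by Lemma~\ref{lem:open}. By induction on $t$, all pairs
$(i,\mu_t(i))$ are reachable from $\rho$ along selected arcs. In particular the
pairs $(i,\sigma(i))$ are reachable, and arcs of cost $0$ lead from them to all
other pairs.
\end{proof}

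\begin{claim}\label{clm:fromset}
From a spanning set $F$ of cost $\ell$, we can compute a reformist sequence of
length at most $\ell$ in polynomial time.
\end{claim}
\begin{proof}
We make exchanges starting from $\mu$, and denote the current matching by $\nu$.
Call a pair $(i,x)$ \emph{attained} if $\nu(i)\succeq_i x$, and regard $\rho$ as
attained. While $\nu\neq\sigma$, some pair $(i,\sigma(i))$ is unattained, by
Theorem~\ref{thm:unique}. Hence $F$ has an arc from an attained vertex to an
unattained pair $(i,x)$. This arc has cost $1$, since an arc of cost $0$ with an
attained tail has an attained head.

If its tail is $\rho$, then no other agent accepts $x$. If its tail is $(j,y)$,
then $j$ is the only other agent who accepts $x$, and
$\nu(j)\succeq_j y\succ_j x$. In both cases $x$ is open to $i$, and we let $i$
take it. From then on $(i,x)$ is attained, so the arc is never used again. We
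therefore reach $\sigma$ within $\ell$ exchanges.
\end{proof}

By Claim~\ref{clm:toset} and Lemma~\ref{lem:arb}, we can find in polynomial time
a spanning set whose cost is at most the length of a shortest reformist
sequence. Claim~\ref{clm:fromset} turns it into a shortest reformist sequence.
\end{proof}

In the example of Section~2, a cheapest spanning set consists of the arcs of
cost $0$ and the path $\rho\to(1,c)\to(2,b)\to(1,a)$, which lists the three
exchanges.

\section{Conclusion}

We derived the dichotomy of Ito et al.\ from one observation: an agent can take
a better item exactly when every other agent who accepts it holds something she
prefers to it. With two agents per item, each exchange has at most one
prerequisite, and the problem is that of finding a cheapest arborescence. With
three agents per item, an exchange can have two prerequisites, and this is
enough to encode vertex cover.

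The proof of Theorem~\ref{thm:two} also solves a weighted version, in which it
costs a nonnegative integer $w(i,x)$ for agent $i$ to take item $x$. One only
has to replace the cost $1$ on the arcs entering $(i,x)$ by $w(i,x)$.

\begin{thebibliography}{9}

\bibitem{CL65}
Yoeng-Jin Chu and Tseng-Hong Liu.
\newblock On the shortest arborescence of a directed graph.
\newblock {\em Scientia Sinica}, 14:1396--1400, 1965.

\bibitem{E67}
Jack Edmonds.
\newblock Optimum branchings.
\newblock {\em Journal of Research of the National Bureau of Standards},
  71B(4):233--240, 1967.

\bibitem{HSKBY18}
Shuai~D. Han, Nicholas~M. Stiffler, Athanasios Krontiris, Kostas~E. Bekris, and
  Jingjin Yu.
\newblock Complexity results and fast methods for optimal tabletop
  rearrangement with overhand grasps.
\newblock {\em The International Journal of Robotics Research},
  37(13--14):1775--1795, 2018.

\bibitem{Ito}
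Takehiro Ito, Yuni Iwamasa, Naonori Kakimura, Naoyuki Kamiyama, Yusuke
  Kobayashi, Yuta Nozaki, Yoshio Okamoto, and Kenta Ozeki.
\newblock Reforming an envy-free matching.
\newblock arXiv:2207.02641, 2022.
\newblock Conference version in {\em Proceedings of the 36th AAAI Conference on
  Artificial Intelligence}, pages 5084--5091, 2022. Journal version in
  {\em Algorithmica}, 87(4):594--620, 2025.

\bibitem{K71}
Richard~M. Karp.
\newblock A simple derivation of Edmonds' algorithm for optimum branchings.
\newblock {\em Networks}, 1(3):265--272, 1971.

\bibitem{K72}
Richard~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In Raymond~E. Miller and James~W. Thatcher, editors, {\em Complexity
  of Computer Computations}, pages 85--103. Plenum Press, 1972.

\end{thebibliography}

\end{document}
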